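\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\om}{\omega}

\begin{document}

\title[Vanishing outer multiplicities of $E_{10}$]
{The Level Decomposition of $E_{10}$ and Vanishing Outer Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B67, 17B10, 81R10}
\keywords{hyperbolic Kac-Moody algebras, level decomposition, outer multiplicities}

\begin{abstract}
We determine, at all levels, which irreducible $\gl_{10}$-modules occur in the hyperbolic Kac-Moody algebra $E_{10}$. A module of positive level is called admissible if its highest weight is a root. We prove that every admissible module occurs, except when its highest weight lies on one of five explicit null rays. We also show that the outer multiplicity tends to infinity as the norm of the highest weight tends to $-\infty$. The proof combines the known root multiplicities at affine levels $1$ and $2$ with an injectivity criterion for the bracket of two $\gl_{10}$-submodules.
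\end{abstract}

\maketitle

\section*{Introduction}

The roots of the hyperbolic Kac-Moody algebra $\g=E_{10}$ are the nonzero vectors of norm at most $2$ in an even unimodular Lorentzian lattice, but no closed formula for their multiplicities is known. Following the method of Feingold and Frenkel \cite{FF83}, Kac, Moody and Wakimoto \cite{KMW88} decomposed $\g$ under its affine subalgebra $E_9$ and found the multiplicities at affine levels $1$ and $2$. Bauer and Bernard \cite{BB97} treated affine level $3$.

In their work on eleven-dimensional supergravity, Damour, Henneaux and Nicolai \cite{DHN02} used another grading $\g=\bigoplus_{\ell\in\Z}\g_\ell$, the {\it level decomposition}, in which $\g_0\simeq\gl_{10}$ and $\g_1\simeq\Lambda^3\C^{10}$. For $\ell\ge1$, a highest weight of $\g_\ell$ has the form $\beta=(\ell;b_1,\dots,b_{10})$ with
\begin{equation*}
b_1\ge\dots\ge b_{10},\qquad \sum_i b_i=3\ell,\qquad \sum_i b_i^2-\ell^2\le 2 .
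\end{equation*}
The integer solutions of these conditions are called {\it admissible}. The number $m(\beta)$ of times that the corresponding irreducible module appears in $\g_\ell$ is its {\it outer multiplicity}. Admissibility does not imply that $m(\beta)\neq0$. For instance, $\Lambda^9\C^{10}$ is absent at level $3$.

The outer multiplicities were computed up to level $18$ by Nicolai and Fischbacher \cite{NF04}, and up to level $28$ by Fischbacher \cite{Fis05}. Similar tables for other Kac-Moody algebras appear in \cite{KSW04}. Zeros are rare in the tables for $E_{10}$. To our knowledge, the problem of finding all of them has remained open.

In this paper we solve this problem. We write $b^k$ for an entry $b$ repeated $k$ times. Our main result (Theorem \ref{Thm:main}) states that {\it an admissible weight $\beta$ has $m(\beta)=0$ if and only if it is a positive integer multiple of one of}
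\begin{equation*}
(3;1^9,0),\quad (4;2^2,1^8),\quad (5;2^5,1^5),\quad (15;9,4^9),\quad (20;7^8,2^2).
\end{equation*}
These five vectors have norm $0$. For weights of norm $2$ or $0$ the value of $m(\beta)$ follows at once from Weyl's character formula, and we claim no novelty there. The content of the theorem is that every admissible weight of negative norm occurs. We also prove that $m(\beta)\to\infty$ as the norm tends to $-\infty$ (Corollary \ref{Cor:growth}).

The proof is organized by the least affine level $\phi(\beta)$ in the Weyl orbit of $\beta$. This invariant is borrowed from the theory of Enriques surfaces \cite{CD89}. If $\phi(\beta)\le2$, the formulas of \cite{KMW88} bound $m(\beta)$ from below by a coefficient of an explicit infinite product. If $\phi(\beta)\ge3$, we write $\beta$ as a sum of two imaginary roots and bracket the corresponding $\gl_{10}$-modules. We choose the summands so that the bracket is injective on the whole tensor product. The Parthasarathy--Ranga Rao--Varadarajan (PRV) theorem \cite{Kum88,Mat89} then produces the required component. The injectivity comes from the standard norm computation in a generalized Kac-Moody subalgebra (cf.\ \cite{Bor88} and \cite[Chapter 11]{Kac90}). For brackets of two single root vectors, a general nonvanishing theorem was proved by Marquis \cite{Mar21}. The only value we take from computer tables is one root multiplicity, stated in Theorem \ref{Thm:mult} (3).

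Section 1 collects the facts about $E_{10}$ that we use. In Section 2, we introduce the infinite product and treat the weights with $\phi\le2$, together with one further Weyl orbit. Section 3 gives the injectivity criterion. In Section 4, we construct the decompositions of roots. The classification is proved in Section 5.

\section{The Kac-Moody algebra $E_{10}$}

\subsection{The root lattice}

Let
$$Q=\Big\{\beta=(\ell;b_1,\dots,b_{10})\in\Z^{11}\ \Big|\ \sum_i b_i=3\ell\Big\},\qquad (\beta|\beta')=\sum_i b_ib_i'-\ell\ell' .$$
We call $\ell=\ell(\beta)$ the {\it level} of $\beta$ and the $b_i$ its {\it entries}. It is convenient to set
$$\beta\cdot\beta'=-(\beta|\beta'),\qquad N(\beta)=\tfrac12\,\beta\cdot\beta .$$
Then
\begin{equation}\label{Eq:norm}
\ell^2=20N(\beta)+\sum_{i<j}(b_i-b_j)^2 .
\end{equation}
For $1\le i\le 9$, let $\gamma_i$ be the vector of level $0$ with $b_i=1$, $b_{i+1}=-1$ and all other entries $0$. The vectors $\alpha_0=(1;1^3,0^7)$ and $\alpha_i=-\gamma_i$ form a basis of $Q$ whose Gram matrix is the Cartan matrix of type $E_{10}$. In particular, $Q$ is even and unimodular. Let $\g$ be the corresponding Kac-Moody algebra over $\C$ and let $W$ be its Weyl group. The reflections in the $\gamma_i$ generate the subgroup $S_{10}$ of permutations of the entries.

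A nonzero $\beta\in Q$ is {\it null} if $N(\beta)=0$ and {\it timelike} if $N(\beta)>0$. Set
$$C=\{\beta\in Q\mid N(\beta)\ge0,\ \ell(\beta)>0\},\qquad K=\{\beta\in Q\mid\beta\cdot\alpha_i\ge0\text{ for }0\le i\le 9\}.$$
Then $K=\bigoplus_i\Z_{\ge0}\,\om_i$, where the vectors $\om_i$ with $\om_i\cdot\alpha_j=\delta_{ij}$ are as follows:
$$
\begin{array}{c|l|c||c|l|c}
i&\om_i&N(\om_i)&i&\om_i&N(\om_i)\\ \hline
0&(10;3^{10})&5&5&(15;5^5,4^5)&10\\
1&(7;3,2^9)&2&6&(12;4^6,3^4)&6\\
2&(14;5^2,4^8)&9&7&(9;3^7,2^3)&3\\
3&(21;7^3,6^7)&21&8&(6;2^8,1^2)&1\\
4&(18;6^4,5^6)&15&9&(3;1^9,0)&0
\end{array}
$$

We use the following standard facts \cite[Chapter 5]{Kac90}. The roots of $\g$ are the nonzero $\beta\in Q$ with $N(\beta)\ge-1$. The set $C$ is $W$-stable, and each $W$-orbit in $C$ meets $K$ exactly once. Hence every null vector in $C$ is $W$-conjugate to a multiple of $\om_9$. Moreover,
\begin{equation}\label{Eq:chamber}
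\beta\cdot w\beta'\ge\beta\cdot\beta'\qquad(\beta,\beta'\in K,\ w\in W).
\end{equation}
Since the form is Lorentzian, we also have
\begin{equation}\label{Eq:CS}
\beta\cdot\beta'\ge2\sqrt{N(\beta)N(\beta')}\qquad(\beta,\beta'\in C),
\end{equation}
with equality only if $\beta$ and $\beta'$ are proportional.

\begin{Def}
For a timelike $\beta\in C$, let $\phi(\beta)$ be the minimum of $\beta\cdot e$ over all null vectors $e\in C$.
\end{Def}

The positive integer $\phi(\beta)$ is $W$-invariant. For $\beta\in K$, it equals $\beta\cdot\om_9=b_{10}$ by \eqref{Eq:chamber}.

If $e,f$ are null and $e\cdot f=1$, then $Q=\Z f\oplus\Z e\oplus E$, where the orthogonal complement $E$, with the form $(\ |\ )$, is the $E_8$ lattice. Writing $|u|^2=(u|u)$ for $u\in E$, we have
\begin{equation}\label{Eq:lightcone}
N(xf+ye+u)=xy-\tfrac12|u|^2 .
\end{equation}
For $v\in E$, the vector $f_v=f+\frac12|v|^2e+v$ is null and $e\cdot f_v=1$. The next lemma is well known (cf.\ \cite{CD89}).

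\begin{Lem}\label{Lem:frame}
Let $\beta\in C$ be timelike and let $\phi=\phi(\beta)$. There are null vectors $e,f\in C$ with $e\cdot f=1$ such that $\beta=\phi f+se+u$, where $s\ge\phi$, $u\in E$, and
$$2(u|v)\le\phi|v|^2\quad\text{for all }v\in E .$$
Moreover, $|u|\le\phi$ and $N(\beta)\ge\phi^2/2$.
\end{Lem}

\begin{proof}
Choose a null $e\in C$ with $\beta\cdot e=\phi$. It is primitive, so there is $f'\in Q$ with $e\cdot f'=1$, and $f'-N(f')e$ is null. Every null $f$ with $e\cdot f=1$ lies in $C$. Choose one for which $s=\beta\cdot f$ is minimal. Then $s\ge\phi$, and
\begin{equation}\label{Eq:shift}
\beta\cdot f_v=s+\tfrac12\phi|v|^2-(u|v)\ge s .
\end{equation}
Thus $0$ is a point of $E$ nearest to $u/\phi$. The covering radius of $E_8$ is $1$ \cite[Chapter 4]{CS99}, so $|u|\le\phi$. The last assertion follows from \eqref{Eq:lightcone}.
\end{proof}

\subsection{Root multiplicities}

For $0\ne\beta\in Q$, let $\mult(\beta)=\dim\g_\beta$. We write $[q^n]A$ for the coefficient of $q^n$ in a power series $A$; it is zero for $n<0$. Set
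\begin{align*}
Z&=\prod_{n\ge1}(1-q^n)^{-8}=1+8q+44q^2+192q^3+726q^4+2464q^5+7704q^6+\cdots,\\
\Pi&=\prod_{j\ge1}(1-q^{4j-2}),\qquad D=q^{-2}(1-\Pi)-1=q^4-q^6+\cdots .
\end{align*}

\begin{Thm}\label{Thm:mult}
Let $0\neq\beta\in Q$ and $N=N(\beta)$, and let $e\in C$ be a primitive null vector.
\begin{enumerate}
\item If $N\le0$ or $\beta\cdot e=1$, then $\mult(\beta)=[q^{N+1}]Z$.
\item If $\beta\cdot e=2$, then $\mult(\beta)=[q^{N+1}](1+D)Z$.
\item $\mult(\om_0)=7749$.
\end{enumerate}
\end{Thm}

Parts (1) and (2) are the formulas of \cite{KMW88} for affine levels $0$, $1$ and $2$, combined with $W$-invariance. Part (3) is a tabulated value; see the entry with trivial Dynkin labels at level $10$ in \cite{NF04}.

\subsection{The level decomposition}

Let $\g_\ell$ be the sum of the weight spaces of level $\ell$. It is a finite-dimensional module over $\g_0\simeq\gl_{10}$. We take $\gamma_1,\dots,\gamma_9$ as simple roots of $\g_0$ and denote by $\rho$ the half sum of its positive roots. The {\it labels} of $\beta\in Q$ are
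$$p_i(\beta)=(\beta|\gamma_i)=b_i-b_{i+1}\qquad(1\le i\le9).$$
If they are nonnegative, then $\beta$ is {\it dominant}, and $V(\beta)$ denotes the irreducible $\g_0$-module of highest weight $\beta$. We write $d(\beta)$ for the number of distinct entries of $\beta$. A dominant $\beta$ has exactly $10-d(\beta)$ labels equal to zero.

\begin{Def}
A vector $\beta\in Q$ is {\it admissible} if it is dominant, $\ell(\beta)\ge1$ and $N(\beta)\ge-1$. Its {\it outer multiplicity} $m(\beta)$ is the multiplicity of $V(\beta)$ in $\g_{\ell(\beta)}$.
\end{Def}

\section{A generating series for outer multiplicities}

\subsection{The series $P_\beta$}

Let $\beta$ be admissible. For $w\in S_{10}$, set $\kappa_w=\rho-w\rho$. This is the sum of the positive roots of $\g_0$ made negative by $w^{-1}$. Weyl's character formula gives
\begin{equation}\label{Eq:Weyl}
m(\beta)=\sum_{w\in S_{10}}\sgn(w)\mult(\beta+\kappa_w).
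\end{equation}
Since $(\kappa_w|\kappa_w)=2(\rho|\kappa_w)$, we have
\begin{equation}\label{Eq:hw}
N(\beta+\kappa_w)=N(\beta)-h_w,\qquad\text{where }h_w=(\beta+\rho|\kappa_w)\ge0 .
\end{equation}
Put $x_i=b_i-i$, so that $x_1>\dots>x_{10}$. By the Weyl denominator identity,
$$\sum_{w\in S_{10}}\sgn(w)q^{h_w}=\prod_{i<j}(1-q^{x_i-x_j}).$$
We define
$$P_\beta=Z\prod_{i<j}(1-q^{x_i-x_j})=\prod_{n\ge1}(1-q^n)^{-c_n}.$$
Let $\Gamma_n$ be the graph on $\{1,\dots,10\}$ in which $i$ and $j$ are joined when $|x_i-x_j|=n$. It is a disjoint union of paths, so
$$c_n=8-\#\{\text{edges of }\Gamma_n\}=\#\{\text{components of }\Gamma_n\}-2 .$$
In particular, $c_1=d(\beta)-2$. If some entry of $\beta$ is repeated $r$ times, then $r$ of the $x_i$ are consecutive integers, and hence
\begin{equation}\label{Eq:cn}
c_n\ge\min(n,r)-2 .
\end{equation}
Inequalities between power series are meant coefficientwise.

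\begin{Lem}\label{Lem:coeff}
Let $\beta$ be admissible with $N=N(\beta)\ge1$ and $d=d(\beta)\ge2$. Put $a(\beta)=[q^{N+1}]P_\beta$.
\begin{enumerate}
\item We have $a(\beta)>d-2$.
\item We have $a(\beta)\ge2$ unless $\beta\in\{\om_1,\om_8\}$.
\item We have $a(\beta)\to\infty$ as $N\to\infty$, uniformly in $\beta$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $d=10$. Then $c_1=8$. A negative exponent $c_n$ equals $-1$ and occurs only when the $x_i$ form an arithmetic progression of difference $n$, so there is at most one. As $(1-q^n)/(1-q)\ge1$, we get $P_\beta\ge(1-q)^{-7}$. If $4\le d\le9$, then \eqref{Eq:cn} gives $P_\beta\ge(1-q)^{-(d-2)}$. All assertions follow in these cases, because $N+1\ge2$.

Suppose that $d=3$. Some entry is repeated at least four times, so all $c_n$ are nonnegative and
$$P_\beta\ge(1-q)^{-1}(1-q^2)^{-c_2}(1-q^3)^{-1}.$$
It remains to exclude the case $N=1$, $c_2=0$. The edges of $\Gamma_2$ correspond to labels equal to $1$ and to pairs of adjacent zero labels. There are eight edges only if both nonzero labels equal $1$ and the seven zero labels are consecutive. Then \eqref{Eq:norm} gives $\ell^2=40$ or $\ell^2=61$, which is impossible.

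Suppose that $d=2$. Let $p$ be the nonzero label, and let the two entries be repeated $k$ and $10-k$ times with $k\le5$. Then
$$\ell^2=20N+k(10-k)p^2 .$$
We have $c_1=0$, and \eqref{Eq:cn} gives $c_2\ge0$, $c_3\ge1$ and $c_n\ge2$ for $n\ge4$. This proves (3), and it proves (1) and (2) for $N\ge3$.

If $N=1$, then $k\ge2$, since $k=1$ would give $\ell^2\equiv2\pmod3$. So $\Gamma_2$ has six edges if $p\ge2$ and seven edges if $p=1$. In the latter case $\ell^2\in\{36,41,44,45\}$, which forces $\beta=\om_8$.

If $N=2$, then $\Gamma_3$ has $6$, $5$ or $4$ edges joining positions with equal entries, according as $k=1$, $k=2$ or $k\ge3$. The number of its other edges is $\min(k,2)$ for $p=1$, one for $p=2$, and zero for $p\ge3$. Thus $c_3\ge2$ unless $(k,p)$ is $(1,1)$, $(1,2)$ or $(2,1)$. These give $\ell^2=49$, $76$ and $56$, respectively. The only exception is therefore $\beta=\om_1$, for which $c_3=1$.
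\end{proof}

\subsection{Weights with $N\le0$ or $\phi\le2$}

\begin{Prop}\label{Prop:low}
Let $\beta$ be admissible and let $N=N(\beta)$.
\begin{enumerate}
\item If $N=-1$, then $m(\beta)=1$. If $N=0$, then $m(\beta)=d(\beta)-2$.
\item If $N\ge1$ and $\phi(\beta)\le2$, then $d(\beta)\ge2$ and $m(\beta)\ge a(\beta)$. In particular, $m(\beta)>d(\beta)-2\ge0$, and $m(\beta)\ge2$ unless $\beta\in\{\om_1,\om_8\}$.
\end{enumerate}
\end{Prop}

\begin{proof}
If $N\le0$, then Theorem \ref{Thm:mult} (1) applies to every term of \eqref{Eq:Weyl}. Hence $m(\beta)=[q^{N+1}]P_\beta$, which gives (1).

Now let $N\ge1$ and $\phi=\phi(\beta)\le2$. A vector with $d=1$ is a multiple of $\om_0$ and has $\phi\ge3$, so $d(\beta)\ge2$. Choose a null $e\in C$ with $\beta\cdot e=\phi$. It is primitive, and by the rearrangement inequality we may take it to be dominant. Then
$$(\beta+\kappa_w)\cdot e=\phi-(\kappa_w|e)\le\phi,$$
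with equality exactly when $w$ lies in the stabilizer of $e$ in $S_{10}$. If $(\beta+\kappa_w)\cdot e\le0$, then $\beta+\kappa_w$ is not timelike by \eqref{Eq:CS}. So Theorem \ref{Thm:mult} evaluates every term of \eqref{Eq:Weyl}. For $\phi=1$ we obtain $m(\beta)=a(\beta)$. For $\phi=2$ we obtain
$$m(\beta)=a(\beta)+[q^{N+1}]DP',\qquad P'=Z\prod_{i<j,\ e_i=e_j}(1-q^{x_i-x_j}),$$
where $e_1,\dots,e_{10}$ are the entries of $e$. It suffices to show that $DP'\ge0$.

Write $P'=\prod_n(1-q^n)^{-c'_n}$. Then $c_n'+2$ is the number of components of the subgraph of $\Gamma_n$ formed by the edges with $e_i=e_j$. Since $d(e)\ge2$, we have $c_n'\ge0$. Equality requires that $d(e)=2$ and that the $x_i$ form an arithmetic progression of difference $n$ within each block of equal entries of $e$. This happens for at most one $n$, and if that $n$ is at least $2$, then $c_1'=8$. Using $(1-q^n)/(1-q)\ge0$ in this last case, we conclude that $\Pi P'\ge0$.

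Let $o(k)$ be the number of partitions of $k$ into odd parts. It is nondecreasing in $k$, as one sees by adding a part $1$. Since $\Pi^{-1}=\sum_ko(k)q^{2k}$, we get
$$D\,\Pi^{-1}=\sum_{k\ge0}\big(o(k+1)-o(k)\big)q^{2k}\ge0 .$$
Thus $DP'=(D\,\Pi^{-1})(\Pi P')\ge0$. The remaining assertions follow from Lemma \ref{Lem:coeff}.
\end{proof}

\subsection{The orbit of $\om_0$}

\begin{Prop}\label{Prop:omega0}
If $\beta\in W\om_0$ is admissible, then $m(\beta)\ge1$.
\end{Prop}

\begin{proof}
For $\eta\in Q$ of positive level, set $\varepsilon(\eta)=\mult(\eta)-[q^{N(\eta)+1}]Z$. Since $N(\beta)=5$, formula \eqref{Eq:Weyl} becomes
\begin{equation}\label{Eq:corr}
m(\beta)=[q^6]P_\beta+\sum_w\sgn(w)\,\varepsilon(\beta+\kappa_w).
\end{equation}
By Lemma \ref{Lem:frame}, a timelike $\eta$ with $N(\eta)\le4$ has $\phi(\eta)\le2$. Theorem \ref{Thm:mult} therefore gives $\varepsilon(\beta)=45$ and, for $N(\eta)\le4$,
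$$\varepsilon(\eta)=\begin{cases}8&\text{if }N(\eta)=4\text{ and }\phi(\eta)=2,\\ 1&\text{if }N(\eta)=3\text{ and }\phi(\eta)=2,\\ 0&\text{otherwise.}\end{cases}$$
So only the terms with $h_w\le2$ contribute to the sum in \eqref{Eq:corr}.

Let $z$ be the number of zero labels of $\beta$. The elements with $h_w=1$ are the $z$ simple reflections at the zero labels. The elements with $h_w=2$ are of two kinds. First, there are at most $9-z$ simple reflections at labels equal to $1$. Second, there are the products of two simple reflections at nonadjacent zero labels $i,j$; if $z\ge1$, there are at least $\binom{z-1}2$ of them.

For an element of the second kind, $\kappa_w=\gamma_i+\gamma_j$. Since $\om_0\cdot\eta=\ell(\eta)$ for all $\eta\in Q$, an element of $W$ taking $\beta$ to $\om_0$ takes $\gamma_i,\gamma_j$ to two orthogonal roots of $\g_0$. Hence $\beta+\kappa_w$ is $W$-conjugate to $(10;4^2,3^6,2^2)$. The reflection in $\alpha_0$ takes this vector to a permutation of $\om_7$. Thus $\phi(\beta+\kappa_w)=2$ and $\varepsilon(\beta+\kappa_w)=1$.

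It follows that the sum in \eqref{Eq:corr} is at least $36$ if $z=0$. For $1\le z\le9$ it is at least
$$45-8z-(9-z)+\binom{z-1}{2}=1+\frac{(z-8)(z-9)}{2}\ge1 .$$
If $z\le8$, then $[q^6]P_\beta\ge1$ by Lemma \ref{Lem:coeff}. If $z=9$, then
$$P_\beta=(1-q)(1+q^3+2q^4+3q^5+5q^6+\cdots),$$
so $[q^6]P_\beta=2$. This completes the proof.
\end{proof}

\section{Brackets of $\gl_{10}$-submodules}

We extend $(\ |\ )$ to the invariant bilinear form on $\g$. Let $x\mapsto x^*$ be the negative of the compact involution. It is an antilinear anti-automorphism sending $\g_\beta$ to $\g_{-\beta}$. By \cite[Theorem 11.7]{Kac90}, the Hermitian form $\langle x,y\rangle=(x^*|y)$ is positive definite on each root space, and hence on each $\g_\ell$ with $\ell\neq0$. It satisfies
$$\langle[a,x],y\rangle=\langle x,[a^*,y]\rangle .$$

\begin{Lem}\label{Lem:inj}
Let $\mu,\nu$ be admissible with $\mu\cdot\nu>0$. Let $V\simeq V(\mu)$ and $X\simeq V(\nu)^{\oplus r}$ be $\g_0$-submodules of $\g$ such that $[V^*,X]=0$, where $V^*=\{v^*\mid v\in V\}$. Then the bracket $V\otimes X\to\g$ is injective.
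\end{Lem}

\begin{proof}
Let $\{v_k\}$ be an orthonormal basis of $V$. Let $\{u_s\}$ and $\{u^s\}$ be dual bases of $\g_0$ for $(\ |\ )$, and put $\Omega=\sum_su_s\otimes u^s$. By invariance of the form,
$$[v_k^*,v_l]=-\sum_s\langle v_k,[u_s,v_l]\rangle\,u^s .$$
For $y=\sum_kv_k\otimes y_k\in V\otimes X$, the hypothesis $[V^*,X]=0$ gives
$$\Big\|\sum_k[v_k,y_k]\Big\|^2=\sum_{k,l}\langle y_k,[[v_k^*,v_l],y_l]\rangle=-\langle y,\Omega y\rangle .$$
On a component $V(\beta)$ of $V\otimes X$, the operator $\Omega$ acts by the scalar
$$\tfrac12\big((\beta|\beta+2\rho)-(\mu|\mu+2\rho)-(\nu|\nu+2\rho)\big)=(\mu|\nu)-\tfrac12(\mu+\nu-\beta\,|\,\mu+\nu+\beta+2\rho).$$
Here $\mu+\nu-\beta$ is a nonnegative combination of the $\gamma_i$, so this scalar is at most $(\mu|\nu)<0$. The assertion follows.
\end{proof}

We use the PRV theorem \cite{Kum88,Mat89} in the following form. {\it If $\mu,\nu,\beta$ are dominant and $\beta=\sigma\mu+\tau\nu$ for some $\sigma,\tau\in S_{10}$, then $V(\beta)$ occurs in $V(\mu)\otimes V(\nu)$.}

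\begin{Prop}\label{Prop:bracket}
Let $\mu,\nu\in C$ be admissible, with $\nu$ timelike and $m(\mu)\ge1$. Let $\beta=\sigma\mu+\tau\nu$ be dominant, where $\sigma,\tau\in S_{10}$.
\begin{enumerate}
\item If $\ell(\mu)=\ell(\nu)$ and $\mu\ne\nu$, then $m(\beta)\ge m(\nu)$.
\item If $\mu=\nu$ or $N(\nu-\mu)<0$, then $m(\beta)\ge m(\nu)-1$.
\item If $\nu-\mu$ is null, and $p_i(\mu)=0$ whenever $p_i(\nu)=0$, then $$m(\beta)\ge m(\nu)-(d(\nu)-2).$$
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{Eq:CS}, we have $\mu\cdot\nu>0$. Fix a submodule $V\simeq V(\mu)$ of $\g$ with highest weight vector $v$. Let $H\subset\g_\nu$ be the space of $\g_0$-highest weight vectors, so that $\dim H=m(\nu)$. Put $\zeta=\nu-\mu$ and consider the linear map
$$T:H\longrightarrow\g,\qquad x\longmapsto[v^*,x],$$
whose image has weight $\zeta$. Let $X$ be the $\g_0$-module generated by $\ker T$.

The tensor product of a lowest weight vector and a highest weight vector generates the tensor product of the two irreducible modules. Since $v^*$ is a lowest weight vector of $V^*$, it follows that $[V^*,X]=0$. Lemma \ref{Lem:inj} and the PRV theorem now give
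$$m(\beta)\ge\dim\ker T=m(\nu)-\operatorname{rank}T .$$

Suppose that $\ell(\mu)=\ell(\nu)$. Then $T(x)\in\g_0$, and $(T(x)|u)=-\langle v,[u,x]\rangle$ for all $u\in\g_0$. So $T(x)=0$ whenever the module generated by $x$ is orthogonal to $V$. This holds for every $x\in H$ if $\mu\ne\nu$, and for every $x\in H$ orthogonal to $v$ if $\mu=\nu$. If $N(\zeta)<0$, then $\operatorname{rank}T\le\mult(\zeta)\le1$. This proves (1) and (2).

For (3), let $S=\{i\mid p_i(\nu)=0\}$. For $i\in S$, the root vectors of weights $\pm\gamma_i$ annihilate $v$, $v^*$ and $H$. Hence the image of $T$ consists of highest weight vectors of weight $\zeta$ for the Levi subalgebra of $\g_0$ defined by $S$. The dimension of the space of such vectors is given by \eqref{Eq:Weyl}, with $\beta$ replaced by $\zeta$ and $S_{10}$ by the Weyl group of this Levi subalgebra. By \eqref{Eq:hw}, the identity contributes $8$, each simple reflection contributes $-1$, and all other terms vanish. Thus $\operatorname{rank}T\le8-|S|=d(\nu)-2$.
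\end{proof}

The next lemma gives conditions, depending only on the $W$-orbits of $\mu$ and $\nu$, under which Proposition \ref{Prop:bracket} applies.

\begin{Lem}\label{Lem:pairs}
Let $\mu,\nu\in C$ be admissible and timelike.
\begin{enumerate}
\item If $N(\mu)=N(\nu)$, or if $\mu,\nu\in W\om_1\cup W\om_8$, then $\mu=\nu$ or $N(\nu-\mu)<0$.
\item If $\phi(\nu)=1$, $N(\nu)=t\ge2$ and $N(\mu)\le2t$, then the hypothesis of part {\rm(2)} or part {\rm(3)} of Proposition \ref{Prop:bracket} holds.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We have $N(\nu-\mu)=N(\mu)+N(\nu)-\mu\cdot\nu$. If $N(\mu)=N(\nu)$, the assertion follows from \eqref{Eq:CS}. If one vector lies in $W\om_1$ and the other in $W\om_8$, then $\mu\cdot\nu\ge\om_1\cdot\om_8=4$ by \eqref{Eq:chamber}, so $N(\nu-\mu)\le-1$.

(2) Choose a null $e\in C$ with $\nu\cdot e=1$. Then $f=\nu-te$ is null and $e\cdot f=1$. Write $\mu=xf+ye+u$ with $u\in E$, so that $x=\mu\cdot e\ge1$. By \eqref{Eq:lightcone},
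$$N(\nu-\mu)=(x-1)(y-t)-\frac{|u|^2}{2}=(x-1)\Big(\frac{N(\mu)}{x}-t\Big)-\frac{|u|^2}{2x}.$$
The first term on the right is nonpositive, because $x=1$ or $N(\mu)\le xt$. Hence $N(\nu-\mu)\le0$, and equality implies $u=0$. In that case $\mu$ is a linear combination of $\nu$ and $e$.

It remains to show that $p_i(\nu)=0$ implies $p_i(e)=0$. Let $e'=x'f+y'e+u'\in C$ be null with $\nu\cdot e'=1$. Then $x',y'\ge0$ and $y'+tx'=1$. As $t\ge2$, we get $x'=0$ and $y'=1$, and then $u'=0$. Thus $e$ is determined by $\nu$, and every element of $W$ fixing $\nu$ fixes $e$.
\end{proof}

\section{Decompositions of timelike roots}

Let
$$\mathcal E=\{\om_6,\ \om_1+\om_8,\ \om_0+\om_9,\ 2\om_1,\ \om_2,\ \om_5\}.$$

\begin{Prop}\label{Prop:split}
Let $\beta\in C$ be timelike with $\phi(\beta)\ge3$. Suppose that $\beta$ is not $W$-conjugate to $\om_0$ or to an element of $\mathcal E$. Then $\beta=\mu+\nu$ with $\mu,\nu\in C$ such that
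$$\phi(\nu)=1,\qquad N(\nu)=t\ge2,\qquad 1\le N(\mu)\le2t .$$
Moreover, $t\to\infty$ as $N(\beta)\to\infty$.
\end{Prop}

\begin{proof}
Put $\phi=\phi(\beta)$ and $n=\phi-1$. Let $e,f\in C$ be null with $\beta\cdot e=\phi$ and $e\cdot f=1$, and set $M=N(\beta)-\beta\cdot f$. For an integer $t\ge1$, let
$$\nu=f+te,\qquad\mu=\beta-\nu .$$
Then $\nu\in C$, $\phi(\nu)=1$ and $N(\nu)=t$, while
$$N(\mu)=M-tn,\qquad\mu\cdot e=n>0 .$$
In particular, $\mu\in C$ as soon as $N(\mu)\ge1$. So we have to find $f$ and $t\ge2$ with $1\le M-tn\le2t$.

\smallskip
{\it Case 1: $\phi\le5$.} We may assume that $\beta\in K$. Take $e=\om_9$ and $f=(3;1^8,0,1)$. Write $\beta=\beta'+k\om_9$, where $\beta'$ is a sum of the other $\om_i$. Then $\beta\cdot f=b_9=\phi+k$, and so
$$M=N(\beta')-\phi+kn .$$
Choose $t$ with $1\le M-tn\le n$. If $M>2n$, then $t\ge2$ and $n\le4\le2t$, as required. Also $t\to\infty$ as $k\to\infty$.

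It remains to list the cases with $M\le2n$, that is, with $N(\beta')+kn\le3\phi-2$. The possible $\beta'$ are read off from the table in Section 1, since $\phi$ is the last entry. Adding $\om_8$ to $\beta'$ raises $\phi$ by $1$ and $N(\beta')$ by $2\phi+1$. We obtain the following values.
$$
\begin{array}{c|l|l}
\phi&\beta'&N(\beta')\\ \hline
3&\om_0,\ \om_6,\ \om_1+\om_8,\ \om_7+\om_8,\ 3\om_8&5,\ 6,\ 7,\ 8,\ 9\\ \hline
4&2\om_1,\ \om_2,\ \om_5,\ \om_1+\om_7,\ 2\om_7&8,\ 9,\ 10,\ 11,\ 12\\
 &\text{those involving }\om_8&\ge12\\ \hline
5&\om_0+\om_1,\ \om_4,\ \om_1+\om_6,\ \om_0+\om_7,\ \om_6+\om_7&14,\ 15,\ 16,\ 17,\ 18\\
 &\text{those involving }\om_8&\ge17
\end{array}
$$
Hence $M\le2n$ exactly when $\beta=\om_0$ or $\beta\in\mathcal E$.

\smallskip
{\it Case 2: $\phi\ge6$.} Choose $e,f$ as in Lemma \ref{Lem:frame}, so that $\beta=\phi f+se+u$. Then
\begin{equation}\label{Eq:M}
M=ns-\tfrac12|u|^2\ge n\phi-\tfrac12\phi^2=\tfrac12(n^2-1).
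\end{equation}
Write $M=tn+r$ with $1\le r\le n$. From $(t+1)n\ge M$ and \eqref{Eq:M} we get $2t\ge n-2$. Since $n\ge5$, this gives $t\ge2$. It also shows that a bound on $t$ bounds $\phi$, $M$, $s$ and $N(\beta)$ in turn. If $r\le2t$, we are done.

Suppose that $r>2t$. Then $r\ge n-1$. If $r=n-1$, then $2t=n-2$ and $M=\frac12n^2-1$, contrary to \eqref{Eq:M}. So $r=n$. Also $u\ne0$, because $u=0$ would give $M\ge n(n+1)$ and $t\ge n$.

We claim that there is a root $v$ of $E$ with
$$2\le(u|v)\le\phi-2 .$$
Choose a positive system of $E_8$ for which $u$ is dominant, and let $\theta$ be the highest root. All coefficients of $\theta$ are at least $2$, and $(u|\theta)\le\phi$ by Lemma \ref{Lem:frame}. Thus $(u|\theta)\ge2$, and $u$ takes values at most $\phi/2$ on the simple roots. Take a chain of roots from a simple root to $\theta$ in which each step adds a simple root. Its first member $v$ with $(u|v)\ge2$ satisfies $(u|v)\le1+\phi/2\le\phi-2$. This proves the claim.

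Now replace $f$ by $f_v$ and keep $t$. By \eqref{Eq:shift}, this lowers $M$ by $\phi-(u|v)$, which lies between $2$ and $n-1$. The new value of $M-tn$ therefore lies between $1$ and $n-2\le2t$.
\end{proof}

\begin{Lem}\label{Lem:six}
Every element of $\mathcal E$ is a sum of two elements of $W\om_1\cup W\om_8$.
\end{Lem}

\begin{proof}
This is clear for $\om_1+\om_8$ and $2\om_1$. For the others we have
\begin{align*}
\om_6&=\om_8+(6;2^6,1^2,2^2),&\om_0+\om_9&=\om_1+(6;1,2^8,1),\\
\om_2&=\om_1+(7;2,3,2^8),&\om_5&=\om_1+(8;2,3^4,2^5),
\end{align*}
and the reflection in $\alpha_0$ takes $(8;3^4,2^6)$ to a permutation of $\om_1$.
\end{proof}

\section{Classification of the modules occurring in $E_{10}$}

We first dispose of five weights of low level.

\begin{Lem}\label{Lem:five}
Let $\beta$ be dominant with $\phi(\beta)\ge3$. If $\beta=\sigma\mu+\tau\nu$ with $\mu,\nu\in\{\om_1,\om_8\}$ and $\sigma,\tau\in S_{10}$, then $m(\beta)\ge1$.
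\end{Lem}

\begin{proof}
There are seven dominant vectors of the form $\sigma\mu+\tau\nu$. Two of them, $(12;4^8,2^2)$ and $(12;4^7,3^2,2)$, have $\phi\le2$. We decompose the other five differently:
\begin{align*}
(12;4^6,3^4)&=(6;3,2^6,1^3)+(6;1,2^5,1,2^3),\\
(14;6,4^9)&=(7;4,2^8,1)+(7;2^9,3),\\
(14;5^2,4^8)&=(7;3^2,2^7,1)+(7;2^9,3),\\
(13;4^9,3)&=(7;3^2,2^7,1)+(6;1^2,2^8),\\
(13;5,4^7,3^2)&=(7;3^2,2^7,1)+(6;2,1,2^6,1,2).
\end{align*}
Each second summand is a permutation of $\om_1$ or $\om_8$. The vectors $(6;3,2^6,1^3)$ and $(7;4,2^8,1)$ are null with $d=3$. The vector $\xi=(7;3^2,2^7,1)$ has $N(\xi)=\phi(\xi)=1$. By Proposition \ref{Prop:low}, all these dominant weights have positive outer multiplicity, and $m(\xi)\ge2$.

Proposition \ref{Prop:bracket} (1) settles the first three lines. For the last two, we use Lemma \ref{Lem:pairs} (1) and Proposition \ref{Prop:bracket} (2) with the pair $(\om_8,\xi)$.
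\end{proof}

We can now prove the main result.

\begin{Thm}\label{Thm:main}
Let $\beta$ be admissible.
\begin{enumerate}
\item If $(\beta|\beta)=2$, then $m(\beta)=1$.
\item If $(\beta|\beta)=0$, then $m(\beta)=d(\beta)-2$.
\item If $(\beta|\beta)<0$, then $m(\beta)\ge1$.
\end{enumerate}
Consequently, $m(\beta)=0$ if and only if $\beta$ appears in the following table for some integer $k\ge1$.
$$
\begin{array}{l|c|c}
\beta&\text{\rm level}&\text{\rm labels}\\ \hline
k\,(3;1^9,0)&3k&[0,0,0,0,0,0,0,0,k]\\
k\,(4;2^2,1^8)&4k&[0,k,0,0,0,0,0,0,0]\\
k\,(5;2^5,1^5)&5k&[0,0,0,0,k,0,0,0,0]\\
k\,(15;9,4^9)&15k&[5k,0,0,0,0,0,0,0,0]\\
k\,(20;7^8,2^2)&20k&[0,0,0,0,0,0,0,5k,0]
\end{array}
$$
\end{Thm}

\begin{proof}
Parts (1) and (2) are Proposition \ref{Prop:low} (1). We prove (3) by induction on $\ell(\beta)$. By Propositions \ref{Prop:low} and \ref{Prop:omega0}, we may assume that $\phi(\beta)\ge3$ and $\beta\notin W\om_0$.

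By Proposition \ref{Prop:split} or Lemma \ref{Lem:six}, $\beta$ is a sum of two timelike elements of $C$. Let $\mu$ and $\nu$ be their dominant rearrangements. They are admissible, their levels are smaller than $\ell(\beta)$, and $\beta=\sigma\mu+\tau\nu$ for some $\sigma,\tau\in S_{10}$. By induction, $m(\mu)\ge1$ and $m(\nu)\ge1$.

Suppose that $\beta\notin W\mathcal E$. Then $\phi(\nu)=1$, $N(\nu)\ge2$ and $N(\mu)\le2N(\nu)$. Lemma \ref{Lem:pairs} (2) and Proposition \ref{Prop:bracket} give
\begin{equation}\label{Eq:final}
m(\beta)\ge m(\nu)-\max\{1,\,d(\nu)-2\}.
\end{equation}
Since $\phi(\om_1)=2$ and $N(\om_8)=1$, we have $\nu\notin\{\om_1,\om_8\}$. So the right side of \eqref{Eq:final} is positive by Proposition \ref{Prop:low} (2).

Suppose that $\beta\in W\mathcal E$. Then $\mu,\nu\in W\om_1\cup W\om_8$. If both belong to $\{\om_1,\om_8\}$, we apply Lemma \ref{Lem:five}. Otherwise we may assume that $\nu\notin\{\om_1,\om_8\}$, so $m(\nu)\ge2$ by Proposition \ref{Prop:low} (2). Lemma \ref{Lem:pairs} (1) and Proposition \ref{Prop:bracket} (2) then give $m(\beta)\ge1$. This proves (3).

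It follows that $m(\beta)=0$ exactly when $\beta$ is null and has a single nonzero label $p_j$. By \eqref{Eq:norm}, this means that $\ell^2=j(10-j)p_j^2$. Hence $j\in\{1,2,5,8,9\}$, and each such $j$ determines one ray. The table lists the multiples of the primitive vectors on these rays.
\end{proof}

\begin{Cor}\label{Cor:growth}
For admissible $\beta$, we have $m(\beta)\to\infty$ as $(\beta|\beta)\to-\infty$, uniformly in the level.
\end{Cor}

\begin{proof}
For $\phi(\beta)\le2$, this follows from Proposition \ref{Prop:low} (2) and Lemma \ref{Lem:coeff} (3). If $\phi(\beta)\ge3$ and $N(\beta)>10$, then \eqref{Eq:final} applies and gives $m(\beta)\ge m(\nu)-8$. Here $\phi(\nu)=1$, and $N(\nu)\to\infty$ by Proposition \ref{Prop:split}. So the first case applies to $\nu$.
\end{proof}

\end{document}
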